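\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\partial}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\Rp}{\mathcal{R}_+}
\newcommand{\Rm}{\mathcal{R}_-}
\newcommand{\Rz}{\mathcal{R}_0}
\DeclareMathOperator{\dv}{div}

\title{Accretion shocks in cold gravitational collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

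\begin{abstract}
We study the shock that stops the spherical infall of a cold, self-gravitating ideal gas, for the Euler--Poisson system with the full energy equation. Our first result concerns the \emph{secondary infall} of cosmology, for which Bertschinger computed such a shock numerically in 1985. For every exponent $0<\varepsilon\le1$ of the primordial perturbation, we prove that a self-similar accretion shock with subsonic interior and no central point mass exists \emph{if and only if} $\gamma>\frac43$, and that it is unique. Our second result concerns Penston's cold collapse, a smooth flow whose density blows up at the origin in finite time. In the range $1<\gamma\le\frac53$, this implosion can be \emph{continued for all later times} by such a shock exactly when $\gamma>\frac43$, again in only one way. Behind the shock the gas settles into a hydrostatic cusp, at whose center both density and pressure are unbounded. The proof adapts the Hugoniot locus argument of Chen, Cialdea, Shkoller, and Vicol to a three-dimensional phase space. It is not computer-assisted.
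\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cold gas offers no resistance to its own gravity. Its spherical shells fall freely, and each bound shell would reach the center in finite time. One expects a shock to prevent this: the gas is heated at an expanding front and comes to rest behind it. This is the standard account of the hot gas in galaxy clusters, and its basic model is the self-similar solution of Bertschinger~\cite{Ber85}. Dimensional analysis does not give the position of the shock. That position is the eigenvalue of a singular boundary value problem, fixed by asking that no mass be lost to the center. It has been computed many times, but we know of no proof that it exists or that it is unique.

The same question arises for a collapse that starts from smooth data. A smooth cold cloud can implode at its center in finite time~\cite{Pen69}. One would like to know whether the flow can be continued past this time without creating a point mass.

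We treat both problems for the Euler--Poisson system in $\mathbb R^3$, with the gravitational constant set to $1$:
\begin{subequations}\label{eq:EP}
\begin{align}
\pp_t\rho+\dv(\rho\uu)&=0,\\
\pp_t(\rho\uu)+\dv(\rho\uu\otimes\uu+pI)&=-\rho\nabla\Phi,\\
\pp_tE+\dv((E+p)\uu)&=-\rho\uu\cdot\nabla\Phi .
\end{align}
\end{subequations}
Here $p=(\gamma-1)(E-\frac12\rho|\uu|^2)$ with $\gamma>1$, and $\Delta\Phi=4\pi\rho$. In spherical symmetry we write $r=|x|$, $\uu=u\,x/r$, and
\[
\nabla\Phi=\frac{M}{r^2}\frac xr,\qquad M(r,t):=4\pi\int_0^r\rho(y,t)\,y^2\,dy .
\]
With $D:=\pp_t+u\pp_r$, a flow that is $C^1$ away from the origin and loses no mass there satisfies
\begin{equation}\label{eq:rad}
DM=0,\qquad Du+\frac{\pp_rp}{\rho}=-\frac M{r^2},\qquad Dp+\gamma p\dv\uu=0 .
\end{equation}

\subsection{Self-similar ansatz}
Given $\beta>\frac23$, we look for solutions on $t>0$ of the form
\begin{equation}\label{eq:ansatz}
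u=\frac rt\,V(\xi),\qquad \frac{\gamma p}{\rho}=\frac{r^2}{t^2}\,Z(\xi),\qquad M=\frac{r^3}{t^2}\,G(\xi),\qquad \xi:=\frac r{t^\beta}.
\end{equation}
We use the abbreviations
\[
W:=\beta-V,\qquad m:=3\beta-2,\qquad n:=5\beta-4,\qquad \eta:=\frac{4-2\beta}{\gamma},\qquad \alpha:=\frac{\gamma-1}2 .
\]
The mass and the energy inside a sphere $\xi=\text{const}$ scale like $t^m$ and $t^n$. The identities $DM=0$ and $\pp_rM=4\pi\rho r^2$ give
\begin{equation}\label{eq:rho}
4\pi\rho=\frac{m\,G}{W\,t^2}.
\end{equation}
In particular $W>0$ wherever $\rho>0$.

\subsubsection{The cold infall}
If $p=0$, then each shell of fixed $M$ obeys $\ddot r=-M/r^2$. We consider two classical self-similar flows of this kind.

\smallskip\noindent\textbf{Case (I): secondary infall}~\cite{GG72,FG84,Ber85}. Fix $0<\varepsilon\le1$ and let $\beta=\frac23+\frac2{9\varepsilon}$. The shell $M$ follows the cycloid
\begin{equation}\label{eq:cycloid}
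t=\frac{t_*}\pi(\phi-\sin\phi),\qquad r=\frac{r_*}2(1-\cos\phi),\qquad 0<\phi<2\pi,
\end{equation}
where $t_*=M^{1/m}$ and $r_*^3=8Mt_*^2/\pi^2$. This is an Einstein--de Sitter universe with a primordial mass excess $\delta M/M\propto M^{-\varepsilon}$. Bertschinger's case is $\varepsilon=1$, $\beta=\frac89$.

\smallskip\noindent\textbf{Case (II): cold collapse}~\cite{Pen69}. Let $\beta=\frac76$. The shell $M=\ell^3$ moves according to
\begin{equation}\label{eq:penston}
r=\left(\tfrac92\right)^{1/3}\ell\,(\ell^2-t)^{2/3},\qquad t<\ell^2 .
\end{equation}
For $t<0$ this flow is analytic on $\mathbb R^3$, with central density $(6\pi t^2)^{-1}$. At $t=0$ it implodes, and $\rho\propto r^{-12/7}$. For $t>0$ it has the form \eqref{eq:ansatz}.

\smallskip
In both cases $\beta\ge\frac89$, so that $m>0$ and $n>0$.

\subsubsection{Accretion shocks}
\begin{definition}\label{def:acc}
Fix one of the two cold flows. An \emph{accretion shock solution} is a radial weak solution of \eqref{eq:EP} on $t>0$ (see Definition~\ref{def:weak}), of the form \eqref{eq:ansatz}, such that for some $\xi_\s\in(0,\infty)$:
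\begin{enumerate}
\item for $\xi>\xi_\s$ it agrees with the cold flow;
\item on $0<\xi\le\xi_\s$ the profiles are $C^1$, the density is positive, and the flow is subsonic relative to the curves $\xi=\mathrm{const}$, that is, $Z>W^2$;
\item $V$ is bounded on $0<\xi\le\xi_\s$.
\end{enumerate}
\end{definition}
Since $M$ is the integral of $\rho$, such a solution has no point mass. The shock is at $\s(t)=\xi_\s t^\beta$. We mark outer traces by $+$ and inner traces by $-$. As $Z_+=0<Z_-$, the Rankine--Hugoniot conditions read
\begin{equation}\label{eq:RH}
W_-=\frac{\alpha}{1+\alpha}\,W_+,\qquad Z_-=\frac{\gamma}{\alpha}\,W_-^2,\qquad G_-=G_+ .
\end{equation}
They imply the Lax inequalities $u_+<\dot\s$ and $u_-<\dot\s<u_-+\sqrt{\gamma p_-/\rho_-}$.

\subsection{Brief summary of known results}
\begin{itemize}[leftmargin=2em]
\item \textbf{Secondary infall of a gas.} Bertschinger~\cite{Ber85} found $\xi_\s$ for $\varepsilon=1$ by numerical shooting. For $\gamma=\frac53$ the shock lies at about $0.34$ times the turnaround radius, and $\rho\propto r^{-9/4}$ near the center. Other values of $\varepsilon$ were studied in~\cite{TCA97,CN00}, by numerics and formal expansions at the center. The change of central behavior at $\varepsilon=\frac16$ is described in~\cite{CN00}. The special role of $\gamma=\frac43$ is expected from this literature and from the classical virial theorem.
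\item \textbf{Related similarity flows.} Cheng~\cite{Che78} studied self-similar gravitational collapse with accretion shocks. Bogoyavlensky~\cite{Bog85} analyzed the self-similar equations of a self-gravitating gas as a three-dimensional dynamical system.
\item \textbf{Rigorous gravitational collapse.} Smooth self-similar implosions of a barotropic gas with $1\le\gamma<\frac43$ were constructed in~\cite{GHJ21b,GHJS22,San23,San25}. The Larson--Penston solution is radially stable~\cite{GHJS25}. These works follow the flow up to the blow-up time. For $1<\gamma<\frac43$, Guo, Had\v zi\'c, and Jang~\cite{GHJ21a} built nearly pressureless collapses in which mass is absorbed at the origin.
\item \textbf{Reflected shocks without gravity.} Jang, Liu, and Schrecker~\cite{JLS25} constructed the reflection of Guderley's converging shock, following the picture of Lazarus~\cite{Laz81}. Chen, Cialdea, Shkoller, and Vicol~\cite{CCSV26} continued a smooth non-isentropic Euler implosion by a unique expanding shock.
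\end{itemize}

\subsection{Main results}
\begin{theorem}[\textbf{Main Theorem}]\label{th:main}
Consider case {\rm(I)} with $0<\varepsilon\le1$ and $\gamma>\frac43$, or case {\rm(II)} with $\frac43<\gamma\le\frac53$. Then there is exactly one accretion shock solution. It has the following properties.
\begin{enumerate}
\item Piecewise smoothness: the profiles are analytic on $(0,\xi_\s)$ and on $(\xi_\s,\infty)$.
\item Position of the shock: the gas enters the shock with $-u_+>\frac{2}{\gamma-1}\,\dot\s$.
\item Monotonicity: behind the shock $u<0$, and $u/r$, $\rho$, and $p$ are strictly decreasing in $r$.
\item Behavior at the center: if $\beta<2$, there are constants $\rho_0,p_0,u_0>0$ such that, as $\xi\to0$,
\begin{equation}\label{eq:center}
\rho\sim\rho_0\,r^{-2/\beta},\qquad p\sim p_0\,r^{2-4/\beta},\qquad u\sim-u_0\,\frac rt\,\xi^{\nu},
\end{equation}
where $\nu$ is the positive root of
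\begin{equation}\label{eq:nu}
\nu^2+\left(5-\tfrac4\beta\right)\nu-\tfrac{(3\gamma-4)\eta}{\beta}=0 .
\end{equation}
If $\beta\ge2$, which means $\varepsilon\le\frac16$ in case {\rm(I)}, then $V\to\eta/3\le0$.
\end{enumerate}
\end{theorem}

\begin{remark}[The monatomic gas]
Let $\gamma=\frac53$. In Bertschinger's case $\nu=1$, so $\rho$, $p$, and $|u|$ behave at the center like $r^{-9/4}$, $r^{-5/2}$, and $r^2$. In case {\rm(II)} we have $\nu=\frac37$, and the three powers are $r^{-12/7}$, $r^{-10/7}$, and $r^{10/7}$.
\end{remark}

\subsubsection{The shock continues the implosion}
In case (II) the solution of Theorem~\ref{th:main} can be attached to the smooth flow that precedes it.

\begin{corollary}\label{cor:main}
Let $\frac43<\gamma\le\frac53$. The flow \eqref{eq:penston} for $t\le0$, followed by the accretion shock solution for $t>0$, is a radial weak solution of \eqref{eq:EP} for all $t\in\mathbb R$. There are also smooth cold data at $t=-1$ with compactly supported density, a time $T>0$, and a radial weak solution on $(-1,T)$ with these data, which passes through the same three stages:
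\begin{enumerate}
\item Free fall: the flow is smooth for $t<0$.
\item Implosion: the central density becomes infinite at $t=0$.
\item Accretion: for $t>0$ a single Lax shock expands from the origin, and no point mass forms.
\end{enumerate}
\end{corollary}

\subsubsection{The threshold $\gamma=\frac43$ is sharp}
\begin{theorem}[\textbf{No accretion shock in a soft gas}]\label{th:soft}
Let $1<\gamma\le\frac43$. Then no accretion shock solution exists, either in case {\rm(I)} with $0<\varepsilon\le1$ or in case {\rm(II)}.
\end{theorem}

\begin{remark}[Scope]
Uniqueness and non-existence are asserted in the class of Definition~\ref{def:acc}. We do not study stability, flows that are not self-similar near the center, or flows with sonic points behind the shock. In case {\rm(II)} our proof works for $\frac43<\gamma<\frac{17}{10}$. For larger $\gamma$, Proposition~\ref{prop:locus}{\rm(ii)} fails and we leave that case open.
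\end{remark}

\subsection{Comparison with previous results}
We take the plan of the proof from~\cite{CCSV26}, which builds on~\cite{Laz81,JLS25}. There, one first proves a quantitative bound on the data left by the implosion. This bound and explicit barriers place the outer branch in the phase portrait. The image of that branch under the jump conditions, called the Hugoniot locus, must then cross the inner branch, and monotonicity makes the crossing unique.

Gravity adds a dimension to the phase space. The inner solutions now fill a surface, and planar crossing arguments no longer apply. We replace them by a shooting argument between two invariant regions, in the manner of Wa\.zewski, and by a comparison argument of Kamke type. The center is also different. In~\cite{CCSV26} the pressure stays bounded there. Here, for $\beta<2$, it is unbounded, because it has to carry the weight of the cusp.

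\subsection{Strategy of the proof}
Behind the shock we use $V$ together with
\begin{equation}\label{eq:AB}
B:=\frac{W^{1-\gamma}}{Z},\qquad A:=GB,\qquad X:=\frac{W^2}{Z}=BW^{\gamma+1}.
\end{equation}
The flow is subsonic when $X<1$. Along a shell, $A$ is proportional to $r^{3\gamma-4}$, which is the source of the threshold $\frac43$. The hydrostatic states are those with $V=0$ and
\[
A=A_*:=\eta\,\beta^{-\gamma}.
\]
We label the possible shock positions by $w:=W_-$. By \eqref{eq:RH}, the Hugoniot locus is the curve
\begin{equation}\label{eq:locus}
(V,A,B)=\big(\beta-w,\ A_\RH(w),\ B_\RH(w)\big),\qquad B_\RH:=\frac\alpha\gamma\,w^{-\gamma-1},\qquad A_\RH:=G_+B_\RH .
\end{equation}

Section~\ref{sec:cold} bounds $A_\RH$ using the cold flow. In Section~\ref{sec:portrait} we show that the gas rebounds if $w$ is close to $\beta$, and falls ever faster if $w$ is large. Both outcomes are open conditions, so some intermediate $w$ produces neither. In the region where the corresponding orbit lies, the equations for $A$ and $B$ preserve order, and this gives uniqueness. Section~\ref{sec:main} returns to the physical variables. In Section~\ref{sec:soft} we prove Theorem~\ref{th:soft} by combining the energy and virial fluxes into a monotone quantity.

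\section{A bound for the infalling profiles}\label{sec:cold}
In this section we locate the Hugoniot locus relative to the hydrostatic level $A_*$.

\begin{proposition}\label{prop:locus}
Under the assumptions of Theorem~\ref{th:main}:
\begin{enumerate}
\item $A_\RH$ is continuous and strictly decreasing on $[\beta,\infty)$, and it tends to $0$ as $w\to\infty$.
\item $A_\RH(\beta)>A_*$. In case {\rm(I)}, $A_\RH(w)>A_*$ at every point of the locus with $w\le\beta$.
\end{enumerate}
\end{proposition}

\subsection{Properties of the cold profiles}
For any profile $f$ we write
\[
f':=t\,Df=-W\,\xi\pp_\xi f,
\]
which is the derivative with respect to $\log t$ along a shell. For a cold flow, \eqref{eq:rad} gives
\begin{equation}\label{eq:coldODE}
V'=V(1-V)-G,\qquad G'=(2-3V)G .
\end{equation}

\begin{lemma}\label{lem:cold}
Both cold flows satisfy, for $t>0$,
\begin{equation}\label{eq:coldbounds}
V<\tfrac23,\qquad G\ge\tfrac12V^2,\qquad G>V(1-V).
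\end{equation}
As a shell approaches the origin, $V\to-\infty$ and $G/V^2\to\frac12$. In case {\rm(I)} we also have $G>\frac29$, and
\begin{equation}\label{eq:linear}
G>\tfrac12+\tfrac{20}9|V|\qquad\text{whenever }V\le0 .
\end{equation}
\end{lemma}

\begin{proof}
In case (II), $V=-\frac{2t}{3(\ell^2-t)}<0$ and $G=\frac12V^2$, so the claims are immediate.

In case (I),
\begin{equation}\label{eq:VGphi}
V=\frac{\sin\phi\,(\phi-\sin\phi)}{(1-\cos\phi)^2},\qquad G=\frac{(\phi-\sin\phi)^2}{(1-\cos\phi)^3}.
\end{equation}
Thus $G/V^2=(1+\cos\phi)^{-1}\ge\frac12$ where $V\ne0$, and the limits as $\phi\to2\pi$ follow. While the shell expands,
\[
\tfrac{d}{dt}\,r^{3/2}=\tfrac32\sqrt{2M(1-r/r_*)} .
\]
So $r^{3/2}$ is strictly concave in $t$ during this stage, and $r^3<\frac92Mt^2$. These two facts give $V<\frac23$ and $G>\frac29$. Afterwards $V\le0$ and $G$ increases.

Next let $Y:=G-V(1-V)=-V'$. By \eqref{eq:coldODE}, $Y'=(2-3V)G+(1-2V)Y$, which is positive when $Y=0$. If $Y\le0$ at some time, then $Y<0$ at all earlier times, so $V$ is increasing there. This is impossible, since $V<\frac23$ and $V\to\frac23$ as $\phi\to0$. Hence $Y>0$.

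Finally, let $\phi\ge\pi$ and set $a:=-\sin\phi\ge0$, $b:=1-\cos\phi\le2$, and $\theta:=\phi+a\ge\pi+2a$. Since $a^2b^2=b^3(2-b)\le\frac{27}{16}$, we have $ab<\frac{13}{10}$. Therefore
\[
\theta-\tfrac{20}9ab\ge\pi-\tfrac{11}9ab>\tfrac32,
\qquad
G-\tfrac{20}9|V|=\frac{\theta}{b^3}\left(\theta-\tfrac{20}9ab\right)>\frac{3\pi}{16}>\frac12 . \qedhere
\]
\end{proof}

By Lemma~\ref{lem:cold}, $W>0$ in the cold flow and $V$ is strictly decreasing along each shell. Hence $\xi_\s\in(0,\infty)$, $V_+$, and $w$ determine one another continuously. With $U:=-V_+$, \eqref{eq:RH} gives
\begin{equation}\label{eq:wU}
w=\frac{\alpha}{1+\alpha}(\beta+U),\qquad\text{and}\qquad w\ge\beta\iff U\ge\frac\beta\alpha .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:locus}}
\begin{proof}
(i) The function $A_\RH$ is a constant multiple of $G(\beta+U)^{-\gamma-1}$, evaluated along the cold flow. For $U>0$, \eqref{eq:coldODE} and \eqref{eq:coldbounds} give $U'=G+U(1+U)\ge\frac12U(2+3U)$. Since $\gamma+1=2(1+\alpha)$,
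\[
(\log A_\RH)'\le(2+3U)\left(1-\frac{(1+\alpha)U}{\beta+U}\right)<0\qquad\text{for }U>\frac\beta\alpha .
\]
Moreover $G=O(U^2)$ as $U\to\infty$, so $A_\RH=O(w^{1-\gamma})$.

(ii) The inequality $A_\RH(w)>A_*$ is equivalent to
\begin{equation}\label{eq:goal}
G_+>\frac{\beta(4-2\beta)}{\alpha}\left(\frac w\beta\right)^{\gamma+1}.
\end{equation}
In case (II), at $w=\beta$ we have $G_+=\beta^2/(2\alpha^2)$. Then \eqref{eq:goal} becomes
\begin{equation}\label{eq:cond}
(\gamma-1)(4-2\beta)<\beta .
\end{equation}
For $\beta=\frac76$ this says $\gamma<\frac{17}{10}$, which holds.

In case (I) we may assume $\beta<2$, since otherwise \eqref{eq:goal} is trivial. Then $0<\beta(4-2\beta)\le2$ and $4-2\beta\le\frac{20}9$.

Suppose first that $U\le0$. Then $w/\beta\le\alpha/(1+\alpha)$, and the right side of \eqref{eq:goal} is at most
\[
2\,\frac{\alpha}{(1+\alpha)^2}\left(1+\frac1\alpha\right)^{-2\alpha}.
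\]
The last factor decreases in $\alpha$. So this expression is at most $2\cdot\frac3{16}\cdot7^{-1/3}$ for $\frac16<\alpha\le\frac13$, and at most $2\cdot\frac14\cdot4^{-2/3}$ for $\alpha\ge\frac13$. Both numbers are below $\frac29<G_+$.

Now suppose that $0\le U\le\beta/\alpha$. Since $w\le\beta$, the right side of \eqref{eq:goal} is at most
\[
\psi(U):=\frac{\beta(4-2\beta)}{\alpha}\left(\frac w\beta\right)^{2}.
\]
The function $\psi$ is convex, with $\psi(0)\le2\alpha/(1+\alpha)^2\le\frac12$ and $\psi(\beta/\alpha)=(4-2\beta)\beta/\alpha$. Hence $\psi(U)\le\frac12+\frac{20}9U$, and \eqref{eq:linear} gives \eqref{eq:goal}.
\end{proof}

\section{The phase portrait behind the shock}\label{sec:portrait}

\subsection{Setup}
Along a shell, $M$ and $p\rho^{-\gamma}$ are constant, and $\rho\propto r^{-3}W^{-1}$ by \eqref{eq:rho}. It follows that
\[
G\propto t^2r^{-3},\qquad B\propto r^{3\gamma-1}t^{-2},\qquad A\propto r^{3\gamma-4}.
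\]
Also $tD\log r=V$ and $t\dv\uu=3V-V'/W$. The quantities $t^2\rho$ and $t^{4-2\beta}p$ depend only on $\xi$, so the equations for $\rho$ and $p$ give
\begin{equation}\label{eq:gradients}
r\pp_r\log\rho=\frac1W\left(3V-2-\frac{V'}W\right),\qquad r\pp_r\log p=\frac\gamma W\left(3V-\eta-\frac{V'}W\right).
\end{equation}
The momentum equation is $V'+V(V-1)+\frac Z\gamma\,r\pp_r\log p=-G$. Inserting \eqref{eq:gradients}, we obtain the autonomous system
\begin{subequations}\label{eq:ODE}
\begin{align}
(1-X)\,V'&=WN,\\
A'&=(3\gamma-4)\,VA,\\
B'&=\big((3\gamma-1)V-2\big)B,
\end{align}
\end{subequations}
where
\begin{equation}\label{eq:N}
N:=W^\gamma\big(A-BV(1-V)\big)+3V-\eta=\frac WZ\big(G-V(1-V)\big)+3V-\eta .
\end{equation}
We call the independent variable $\sigma$, with $\sigma=0$ at the shock. The similarity variable is recovered from $(\log\xi)'=-W$. These steps can be reversed, so every solution of \eqref{eq:ODE} yields a solution of \eqref{eq:rad}.

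An \emph{orbit} is a forward maximal solution of \eqref{eq:ODE} in the open set
\[
\Omega:=\{V<\beta,\ A>0,\ B>0,\ X<1\}.
\]
We call an orbit \emph{complete} if it is defined for all $\sigma\ge0$, $V$ is bounded, and $\int_0^\infty W\,d\sigma=\infty$. The last condition says that $\xi\to0$. The interior of an accretion shock solution is a complete orbit that starts on the locus \eqref{eq:locus}. Note that $X=\alpha/\gamma<1$ on this locus.

\subsection{General properties of the phase portrait}
\subsubsection{The energy and virial fluxes}
Define
\[
H:=\frac{V^2}2+\frac{Z}{\gamma(\gamma-1)}-G,\qquad F:=\frac{VZ}{\gamma W}-H,\qquad \Pi:=\frac Z{\gamma W}-V,\qquad \mu:=\xi^5G .
\]

\begin{lemma}\label{lem:flux}
For every $\gamma>1$, along an orbit we have
\begin{equation}\label{eq:flux}
\mu'=-(2+n-2V)\mu,\qquad (\mu F)'=n\mu H,\qquad (\mu\Pi)'=\mu\left((1+n)V-V^2-\frac{3Z}\gamma+G\right).
\end{equation}
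If the orbit starts on the Hugoniot locus, then $F(0)=G_+-\frac12V_+^2$ and $\Pi(0)=-V_+$.
\end{lemma}

\begin{proof}
The first identity follows from $(\log\xi)'=-W$ and $G'=(2-3V)G$. At fixed $t$, the function $\rho r^5W$ is a constant multiple of $\mu$. Hence, for any profile $f$,
\[
\frac{\pp_r(\rho r^5Wf)}{\rho r^2}=-\frac{r^2}{\mu}(\mu f)' .
\]
We use this in two consequences of \eqref{eq:rad}:
\[
D\left(\frac{u^2}2+\frac{p}{(\gamma-1)\rho}-\frac Mr\right)=-\frac{\pp_r(r^2pu)}{\rho r^2},
\qquad
D(ru)=u^2+\frac{3p}\rho-\frac Mr-\frac{\pp_r(r^3p)}{\rho r^2}.
\]
They become
\[
H'+2(V-1)H=\frac1\mu\left(\frac{\mu VZ}{\gamma W}\right)',
\qquad
V'+(2V-1)V=V^2+\frac{3Z}\gamma-G+\frac1\mu\left(\frac{\mu Z}{\gamma W}\right)'.
\]
Together with the formula for $\mu'$, these give the other two identities. Finally, \eqref{eq:RH} implies
\[
\frac{Z_-}{\gamma W_-}=V_--V_+,\qquad \frac{Z_-}{\gamma(\gamma-1)}=\frac12(V_--V_+)^2,
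\]
and the initial values follow.
\end{proof}

\subsubsection{Two barriers}
For the rest of this section $\gamma>\frac43$. We single out three subsets of $\Omega$:
\[
\Rm:=\{V<0,\ N<0\},\qquad \Rz:=\{V<0,\ N>0\},\qquad \Rp:=\{V\ge0,\ A>A_*\}.
\]

\begin{lemma}\label{lem:barriers}
\begin{enumerate}
\item On $\{V<0,\ N=0\}$ we have $N'<0$.
\item On $\{V=0\}$ we have $N=\beta^\gamma(A-A_*)$. The hydrostatic line $\{V=0,\ A=A_*\}$ is invariant in both time directions.
\item The sets $\Rm$ and $\Rp$ are forward invariant. An orbit that meets $\Rp$ lies in its interior at all later times.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $N=0$ we have $V'=0$, so $N'=W^\gamma\big(A'-V(1-V)B'\big)$. If also $V<0$, then $A'<0$, $B'<0$, and $-V(1-V)>0$. This proves (i). Part (ii) is read off from \eqref{eq:ODE} and \eqref{eq:N}. In $\Rm$ the function $V$ decreases, and $N$ cannot reach $0$ by (i). In $\Rp$ the function $A$ is nondecreasing, and $V'>0$ whenever $V=0$ by (ii). This proves (iii).
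\end{proof}

\subsection{Main result: existence and uniqueness of the inner profile}
Set $V_0:=\min\{0,\eta/3\}$.

\begin{theorem}\label{th:orbit}
Under the assumptions of Theorem~\ref{th:main}, exactly one point of the Hugoniot locus launches a complete orbit. At this point $w>\beta$. The orbit stays in $\Rz$, and
\begin{equation}\label{eq:limit}
(V,A,B)\to\big(V_0,\ \max\{A_*,0\},\ 0\big)\qquad\text{as }\sigma\to\infty .
\end{equation}
\end{theorem}

The proof has three steps:
\begin{itemize}[leftmargin=2em]
\item We show that complete orbits avoid $\Rm$ and $\Rp$ (Lemma~\ref{lem:avoid}), and that they cannot start with $w\le\beta$ (Proposition~\ref{prop:early}).
\item We find a value $w>\beta$ whose orbit stays in $\Rz$ (Proposition~\ref{prop:exist}).
\item We prove that there is only one such value (Proposition~\ref{prop:unique}).
\end{itemize}

\subsection{Orbits that are not complete}
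\begin{lemma}\label{lem:avoid}
A complete orbit meets neither $\Rm$ nor $\Rp$.
\end{lemma}

\begin{proof}
Suppose that a complete orbit meets $\Rm$. From then on, $V$ decreases to a finite limit $V_1<0$, and $A,B\to0$. Thus $V'\to(\beta-V_1)(3V_1-\eta)$, which forces $3V_1=\eta$. But then \eqref{eq:N} gives $N>3V-\eta>0$ in $\Rm$, a contradiction.

Suppose next that a complete orbit meets $\Rp$ at time $\sigma_0$. We first show that $B$ is bounded. Let
\[
\delta:=\frac12\left(\beta-\frac2{3\gamma-1}\right),
\]
which is positive because $\frac2{3\gamma-1}<\frac23$. Since $X<1$, we have $W<B^{-1/(\gamma+1)}$. If $B>\delta^{-\gamma-1}$ at some time, then $W<\delta$, and so $B'>(3\gamma-1)\delta B$. This situation persists. Hence $B$ grows exponentially and $W$ is integrable, contrary to completeness.

For $\sigma\ge\sigma_0$ we have $A\ge A(\sigma_0)>A_*$. As $B$ is bounded, \eqref{eq:N} shows that there is $v>0$ such that $N>0$ whenever $\sigma\ge\sigma_0$ and $0\le V\le v$. So $V$ is eventually bounded below by a positive constant, and $A\to\infty$. Now
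\[
N\ge W^\gamma\left(A-\tfrac14B\right)+(3\beta-\eta)-3W ,
\]
and $3\beta>\eta$ because $\beta>\frac23$ and $\gamma>\frac43$. Treating $W\le\frac16(3\beta-\eta)$ and $W\ge\frac16(3\beta-\eta)$ separately, we find that $N\ge c>0$ for all large $\sigma$. Then $V'\ge cW$. Since $V<\beta$, the function $W$ is integrable, which is again a contradiction.
\end{proof}

\begin{proposition}\label{prop:early}
An orbit that starts on the Hugoniot locus with $w\le\beta$ is not complete.
\end{proposition}

\begin{proof}
In case (I), and in case (II) with $w=\beta$, the orbit starts in $\Rp$ by Proposition~\ref{prop:locus}(ii). Lemma~\ref{lem:avoid} then applies.

Consider case (II) with $w<\beta$, so that $V(0)>0$, and suppose that the orbit is complete. By Lemma~\ref{lem:avoid}, $A\le A_*$ as long as $V\ge0$. If $V$ reached $0$, then $A<A_*$ at that time, because the hydrostatic line is invariant. The orbit would then enter $\Rm$. Therefore $V>0$ and $A\le A_*$ for all $\sigma$. Since $A$ is bounded, its equation gives $\int_0^\infty V\,d\sigma<\infty$.

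By \eqref{eq:cond},
\[
\frac GZ=AW^{\gamma-1}\le\frac\eta\beta<\frac1{\gamma(\gamma-1)},
\]
so $H>0$. By Lemma~\ref{lem:flux}, $\mu F$ is strictly increasing, and $F(0)=0$. Hence $\mu F\ge c>0$ for $\sigma\ge1$.

On the other hand, \eqref{eq:flux} gives $\mu\le Ce^{-(2+n)\sigma}$, and \eqref{eq:ODE} gives $B\ge B(0)e^{-2\sigma}$. Along a sequence of times tending to infinity on which $V\to0$, we obtain
\[
\mu F\le\frac{\mu V}{\gamma W^\gamma B}\le Ce^{-n\sigma}\to0 .
\]
This is a contradiction.
\end{proof}

\subsection{The Hugoniot locus meets the settling orbits}
\begin{lemma}\label{lem:settle}
In $\Rz$ the function $V$ increases, while $A$, $B$, and $X$ decrease. An orbit that never leaves $\Rz$ is complete and satisfies \eqref{eq:limit}.
\end{lemma}

\begin{proof}
The monotonicity follows from \eqref{eq:ODE} and $X=BW^{\gamma+1}$. If the orbit never leaves $\Rz$, then $\beta<W\le W(0)$ and $X\le X(0)<1$, and $A$ and $B$ cannot vanish in finite time. So the orbit is complete.

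Since $B'\le-2B$, it converges to a point $(V_1,A_1,0)$ with $V_1\le0\le A_1$. The vector field is smooth near this point and must vanish there. Thus
\[
V_1A_1=0,\qquad (\beta-V_1)^\gamma A_1+3V_1=\eta .
\]
If $\eta>0$, the only solution is $V_1=0$, $A_1=A_*$. If $\eta\le0$, the only solution is $A_1=0$, $V_1=\eta/3$.
\end{proof}

Let $I_\pm$ be the set of $w\in(\beta,\infty)$ for which the orbit starting at \eqref{eq:locus} meets $\mathcal R_\pm$. Let $I_0$ be the set of $w\in(\beta,\infty)$ for which it starts in $\Rz$ and never leaves.

\begin{proposition}\label{prop:exist}
The interval $(\beta,\infty)$ is the disjoint union of $I_+$, $I_0$, and $I_-$, and $I_0$ is not empty.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:barriers}(iii), the three sets are disjoint. By the same lemma and continuous dependence, $I_+$ and $I_-$ are open.

Let $w>\beta$ with $w\notin I_-$. The orbit starts with $V<0$. By Lemma~\ref{lem:barriers}(i), it has $N>0$ as long as $V<0$. During this time $X$ decreases, so the orbit cannot leave $\Omega$. If $V$ never reaches $0$, then $w\in I_0$. Otherwise $A\ge A_*$ when $V$ first vanishes. Equality is excluded because the hydrostatic line is invariant, so $w\in I_+$. This proves the decomposition.

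By Proposition~\ref{prop:locus}(ii), the orbit with $w=\beta$ starts in $\Rp$ and hence enters its interior. So $I_+$ contains all $w>\beta$ that are close to $\beta$.

Now put $V_1:=V_0-1$, so that $3V_1-\eta\le-3$. Let $w>\beta-V_1$ with $w\notin I_-$. By the decomposition and Lemma~\ref{lem:settle}, the orbit reaches $V=V_1$ while still in $\Rz$. At that time $A\le A_\RH(w)$ and $B\le B_\RH(w)$. Both bounds tend to $0$ as $w\to\infty$, by Proposition~\ref{prop:locus}(i). For large $w$, \eqref{eq:N} then gives $N<0$ at that time, which is impossible in $\Rz$. So $I_-$ contains all large $w$.

An interval is not the union of two disjoint nonempty open sets. Hence $I_0\ne\emptyset$.
\end{proof}

\subsection{Uniqueness of the intersection}
\begin{proposition}\label{prop:unique}
The set $I_0$ has only one element.
\end{proposition}

\begin{proof}
Suppose that $w_1<w_2$ both lie in $I_0$. Along both orbits $V$ increases to $V_0$. We may therefore regard them as graphs $(A_i(V),B_i(V))$, $i=1,2$, over the interval $[\beta-w_1,V_0)$. With $h:=N/(1-X)>0$, these graphs solve
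\begin{equation}\label{eq:coop}
\frac{d\log A}{dV}=-\frac{(3\gamma-4)|V|}{W\,h},\qquad \frac{d\log B}{dV}=-\frac{2+(3\gamma-1)|V|}{W\,h}.
\end{equation}
At $V=\beta-w_1$, Lemma~\ref{lem:settle} and Proposition~\ref{prop:locus}(i) give
\[
A_2<A_\RH(w_2)<A_\RH(w_1)=A_1,\qquad B_2<B_\RH(w_2)<B_\RH(w_1)=B_1 .
\]
At a fixed $V<0$, the inequalities $A_1>A_2$ and $B_1>B_2$ imply $N_1>N_2>0$ and $0<1-X_1<1-X_2$. Hence $h_1>h_2$. By \eqref{eq:coop}, the ratios $A_1/A_2$ and $B_1/B_2$ are then increasing. So the inequalities persist on the whole interval, and
\begin{equation}\label{eq:ratio}
\lim_{V\to V_0}\frac{A_1}{A_2}>1 .
\end{equation}
If $\eta>0$, both $A_i$ tend to $A_*>0$, which contradicts \eqref{eq:ratio}.

Let $\eta\le0$. Along either orbit define
\[
y:=\frac{\eta-3V}{W^\gamma A}>0 .
\]
Since $G'=(2-3V)G\ge2G$, we have $B/A=1/G\to0$. So \eqref{eq:N} gives $N=W^\gamma A\,(1-y+o(1))$. As $N>0$, the function $y$ is bounded. Write $W_0:=\beta-V_0$. Using $X\to0$ and $V'\to0$, we find
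\[
y'=-\frac{3V'}{W^\gamma A}+y\left(\frac{\gamma V'}{W}-(3\gamma-4)V\right)=\kappa y-3W_0+o(1),
\qquad \kappa:=3W_0-(3\gamma-4)V_0>0 .
\]
A bounded solution of this equation tends to $3W_0/\kappa$. This limit is positive and is the same for both orbits. Hence $A_1/A_2\to1$, again contradicting \eqref{eq:ratio}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:orbit}}
\begin{proof}
By Proposition~\ref{prop:early}, a complete orbit from the Hugoniot locus has $w>\beta$. By Lemma~\ref{lem:avoid} and Proposition~\ref{prop:exist}, it has $w\in I_0$. The set $I_0$ is a single point, by Propositions~\ref{prop:exist} and~\ref{prop:unique}. The corresponding orbit is complete and satisfies \eqref{eq:limit}, by Lemma~\ref{lem:settle}.
\end{proof}

\section{Proof of the main results}\label{sec:main}
We use the radial weak formulation of~\cite{JT18,CCSV26}, with the gravitational terms added. All integrals below are taken against $r^2\,dr\,dt$.

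\begin{definition}\label{def:weak}
Let $J$ be an open time interval. A triple $(\rho,u,p)$ with $\rho,p\ge0$ is a \emph{radial weak solution} of \eqref{eq:EP} on $J$ if the functions
\[
\rho,\qquad E,\qquad \frac{\rho M}r,\qquad (E+p)u,\qquad \frac{\rho uM}{r^2}
\]
are locally integrable on $[0,\infty)\times J$, and if for all $\varphi\in C^1_c([0,\infty)\times J)$
\begin{align*}
\iint\big(\rho\varphi_t+\rho u\varphi_r\big)&=0,\\
\iint\Big(\rho u\varphi_t+(\rho u^2+p)\varphi_r+\frac{2p}r\varphi-\frac{\rho M}{r^2}\varphi\Big)&=0\qquad\text{provided that }\varphi(0,t)\equiv0,\\
\iint\Big(E\varphi_t+(E+p)u\varphi_r-\frac{\rho uM}{r^2}\varphi\Big)&=0 .
\end{align*}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Uniqueness follows from Theorem~\ref{th:orbit}, since $w$ determines both $\xi_\s$ and the inner profile.

For existence, take the orbit of Theorem~\ref{th:orbit} and the corresponding $\xi_\s$. Define $\xi(\sigma)$ by $(\log\xi)'=-W$ and $\xi(0)=\xi_\s$. Recover $Z$, $G$, and $\rho$ from \eqref{eq:AB} and \eqref{eq:rho}, and use the cold flow for $\xi>\xi_\s$. The resulting flow is analytic on each side of the shock, solves \eqref{eq:rad} there, and satisfies \eqref{eq:RH}. Behind the shock $r\pp_r\log M=m/W\ge m/w$. So $M\to0$ as $r\to0$, and $M$ is indeed the integral of the density.

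Part (ii) is \eqref{eq:wU} with $w>\beta$. Part (iii) follows from \eqref{eq:gradients}, because $V'>0$ and $V<V_0\le\min\{0,\eta/3\}$.

\emph{Behavior at the center.} For $\beta\ge2$ the claim is contained in \eqref{eq:limit}. Let $\beta<2$, and use $\tau:=-\log\xi$ as the independent variable. The orbit converges to the equilibrium $(0,A_*,0)$. The linearization there has the eigenvalue $-2/\beta$ in the variable $B$, and in the variables $z:=(V,A-A_*)$ it is
\[
\mathsf L=\begin{pmatrix}5-4/\beta&\beta^\gamma\\(3\gamma-4)A_*/\beta&0\end{pmatrix}.
\]
The determinant of $\mathsf L$ is negative, and its negative eigenvalue is $-\nu$, with $\nu$ as in \eqref{eq:nu}. The equilibrium is therefore hyperbolic, and the convergence is exponential.

The equations for $V$ and $A$ have vanishing right sides on the hydrostatic line. Hence $dz/d\tau=(\mathsf L+\mathsf R(\tau))z$, where $\mathsf R$ decays exponentially. We apply Levinson's theorem~\cite[Ch.~3, Thm.~8.1]{CL55}: if $\mathsf L$ has distinct real eigenvalues $\lambda_j$ with eigenvectors $v_j$, and $\mathsf R$ is integrable, then there is a basis of solutions of the form $e^{\lambda_j\tau}(v_j+o(1))$. Our solution $z$ is nonzero and tends to $0$, and both eigenvectors have a nonzero first component. Thus $V\sim-u_0\xi^\nu$ with $u_0>0$.

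It follows that $r\pp_r\log M=m/\beta+O(\xi^\nu)$. Since $M=t^m\xi^3G(\xi)$, we get $M\sim M_0r^{m/\beta}$ for a constant $M_0>0$ independent of $t$. The remaining claims in \eqref{eq:center} follow from \eqref{eq:rho} and from
\begin{equation}\label{eq:rhoM}
\frac{\rho M}{r}=\gamma AW^{\gamma-1}\,p .
\end{equation}

\emph{The weak formulation.} By \eqref{eq:gradients} and \eqref{eq:limit}, as $\xi\to0$,
\[
r\pp_r\log p\to\min\{0,\,2-4/\beta\}\ge-\tfrac52 .
\]
So $p$ is integrable near $r=0$ for $t>0$. Behind the shock we have $\rho M/r\le Cp$ by \eqref{eq:rhoM}. We also have $\rho u^2=\gamma pXV^2/W^2\le\gamma p$ and $|u|\le Cr/t$. Hence the functions
\begin{equation}\label{eq:list}
\rho,\qquad E,\qquad \frac{\rho M}{r},\qquad \frac{\rho|u|}r,\qquad \frac{(E+p)|u|}{r},\qquad \frac{\rho|u|M}{r^2}
\end{equation}
are locally integrable on $[0,\infty)\times(0,\infty)$.

If $\varphi$ vanishes near $r=0$, the three identities of Definition~\ref{def:weak} follow from integration by parts and the jump conditions. For general $\varphi$, multiply by $\chi(r/\epsilon)$, where $\chi$ is smooth, equals $0$ on $[0,1]$, and equals $1$ on $[2,\infty)$. The terms in which $\chi$ is differentiated are bounded by the integrals of the functions \eqref{eq:list} over a bounded part of $\{r<2\epsilon\}$. For the momentum identity this uses $|\varphi|\le Cr$. These terms vanish as $\epsilon\to0$, and the others converge by dominated convergence.
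\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Consider the joined flow. Away from $r=0$ it solves \eqref{eq:EP} in the weak sense, because near $\{t=0,\ r>0\}$ it is the analytic flow \eqref{eq:penston}. The functions \eqref{eq:list} are locally integrable away from the point $(r,t)=(0,0)$. In particular they are integrable on the set
\[
\mathcal K:=\{2^{-1}\le|t|+r^{1/\beta}\le1\}.
\]
The whole flow is self-similar under $(r,t)\mapsto(\lambda^\beta r,\lambda t)$. So the integrals of these functions over the rescaled copy of $\mathcal K$ are multiplied by $\lambda^{m+1}$, $\lambda^{n+1}$, $\lambda^m$, or $\lambda^n$. All four exponents are positive. Summing over $\lambda=2^{-j}$ gives integrability near $(0,0)$. The cutoff argument above now applies on $J=\mathbb R$.

To obtain finite mass, choose a smooth nondecreasing function $\mathsf M(\ell)$ that equals $\ell^3$ on $[0,1]$ and is constant for $\ell\ge2$. Replace \eqref{eq:penston} by
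\[
r=\left(\tfrac92\,\mathsf M(\ell)\right)^{1/3}(\ell^2-t)^{2/3}.
\]
This solves $\ddot r=-\mathsf M/r^2$, and $\pp_\ell r>0$ for $t<\ell^2$. For $t<0$ the map $\ell\mapsto r$ extends to a smooth odd diffeomorphism of $\mathbb R$. It therefore defines a smooth cold flow on $\mathbb R^3$, whose density $\pp_\ell\mathsf M/(4\pi r^2\pp_\ell r)$ has compact support.

For $\ell\le1$ this flow coincides with \eqref{eq:penston}. Let $T\in(0,1)$ be the time at which the self-similar shock reaches the shell $\ell=1$. For $t<T$, we use the joined flow inside this shell and the modified cold flow outside it. The two agree near the shell, so the result is a radial weak solution on $(-1,T)$.
\end{proof}

\section{Soft gases}\label{sec:soft}
We now prove Theorem~\ref{th:soft}. The system \eqref{eq:ODE} and Lemma~\ref{lem:flux} hold for every $\gamma>1$.

\begin{proof}
Let $1<\gamma\le\frac43$, so that $\Lambda:=\frac1{\gamma-1}-3\ge0$. Suppose that an accretion shock solution exists. Along its inner orbit define
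\[
L:=F-F(0)+n\big(\Pi-\Pi(0)\big).
\]
Write $K:=F(0)=G_+-\frac12V_+^2$, which is nonnegative by \eqref{eq:coldbounds}. Lemma~\ref{lem:flux} gives
\begin{equation}\label{eq:L}
(\mu L)'=\mu\left(\frac{n\Lambda Z}{\gamma}+q(V)\right),
\end{equation}
where
\[
q(V):=n\left((1+n)V-\tfrac12V^2\right)+(K-nV_+)(2+n-2V).
\]
The quadratic $q$ is concave. By \eqref{eq:coldbounds},
\begin{align*}
q(V_+)&=n\big(G_+-V_+(1-V_+)\big)+2K(1-V_+)>0,\\
q(\beta)&=m\left(K+n\left(\tfrac32\beta-V_+\right)\right)>0 .
\end{align*}
Thus $q>0$ on $[V_+,\beta]$.

We claim that $V>V_+$ along the whole orbit. This holds at $\sigma=0$, since $W_-<W_+$. Suppose that $V$ first equals $V_+$ at $\sigma_1>0$. Then $L(\sigma_1)>0$ by \eqref{eq:L}, which means that, at $\sigma_1$,
\[
G-G_+>\frac{Z}{\gamma W}\left(\frac W{\gamma-1}-V_+-n\right).
\]
Insert this into \eqref{eq:N} and use $G_+>V_+(1-V_+)$. We get
\[
N>\frac1\gamma\left(\frac{\beta-V_+}{\gamma-1}-V_+-n\right)+3V_+-\eta=\Lambda\left(\frac\beta\gamma-V_+\right)\ge0,
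\]
because $\beta/\gamma\ge\frac89\cdot\frac34=\frac23>V_+$. Hence $V'(\sigma_1)>0$, which contradicts the choice of $\sigma_1$. This proves the claim.

By \eqref{eq:L}, $\mu L$ is now strictly increasing, so $\mu L\ge c>0$ for $\sigma\ge1$. On the other hand, $V_+<V<\beta$ and $K\ge0$ give
\[
L\le(\beta+n)\frac{Z}{\gamma W}+G .
\]
At $t=1$ we have $r=\xi$, and \eqref{eq:rho} yields
\[
\frac{\mu Z}{\gamma W}=\frac{4\pi}m\,r^3p,\qquad \mu G=\frac{4\pi W}{m}\,r^3\,\frac{\rho M}r .
\]
As $W$ is bounded, it follows that $p+\rho M/r\ge c'r^{-3}$ near $r=0$. By self-similarity the same bound holds uniformly for $t\in[1,2]$. Then the internal and gravitational energies are not both locally integrable, contrary to Definition~\ref{def:weak}.
\end{proof}

\end{document}
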